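\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pt}{\partial_t}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}[section]
\allowdisplaybreaks

\title{\bf The blow-up rate for the wave equation\\ with nonlinear damping and source terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation of Georgiev and Todorova,
$$\pt^2u-\Delta u+|\pt u|^{m-1}\pt u=|u|^{p-1}u,$$
in $\R^N$ or in a bounded domain with the Dirichlet condition, for $1<m<p$ and $(N-2)p\frac{m+1}{m}\le 2N$. We prove that every blow-up solution grows, in local norms, at the rate $(T-t)^{-\beta}$ predicted by the associated ODE, where $\beta=\max(\frac2{p-1},\frac m{p-m})$. No sign, symmetry or size condition is imposed on the data, and the constants are independent of the solution. Earlier results on the rate required a damping with at most linear growth.
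\end{abstract}

\section{Introduction}

\subsection{Motivation of the problem}

Let $\Omega$ be $\R^N$ or a bounded $C^1$ domain of $\R^N$, $N\ge1$. We are interested in the growth of the singular solutions of
\begin{equation}\label{eq}
\left\{
\begin{array}{l}
\pt^2u-\Delta u+|\pt u|^{m-1}\pt u=|u|^{p-1}u,\qquad (x,t)\in\Omega\times[0,T),\\[2mm]
(u,\pt u)(0)\in H^1_0(\Omega)\times L^2(\Omega),
\end{array}\right.
\end{equation}
where $u$ is real-valued and
\begin{equation}\label{range}
1<m<p,\qquad p\,\frac{m+1}{m}\le\frac{2N}{N-2}\quad\text{if }N\ge3.
\end{equation}
The second condition is the usual one in the local theory. It places the source in the dual of $L^{m+1}$, the space in which the damping controls $\pt u$. It holds for every $m>1$ if $(N-2)p\le N$. Since $m<p$, it also implies that $p$ is Sobolev subcritical.

By a \emph{solution} we mean a solution in distributions such that
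\begin{equation}\label{class}
u\in C([0,T);H^1_0)\cap C^1([0,T);L^2),\qquad \pt u\in L^{m+1}_{loc}([0,T);L^{m+1}).
\end{equation}
We always extend $u$ by zero outside $\Omega$. We say that $u$ \emph{blows up} at time $T$ if $T<\infty$ and $\|(u,\pt u)(t)\|_{H^1\times L^2}$ is unbounded on $[0,T)$. By Lemma \ref{ident} below, the energy
$$\mathcal E(t)=\int\Big(\frac12(\pt u)^2+\frac12|\nabla u|^2-\frac{|u|^{p+1}}{p+1}\Big)dx$$
satisfies $\mathcal E'=-\int|\pt u|^{m+1}dx$.

\medskip

Equation \eqref{eq} is the basic model for the competition between nonlinear friction and a focusing source. Levine \cite{L} proved blow-up without damping by the concavity method. In a bounded domain and for $(N-2)p\le N$, Georgiev and Todorova \cite{GT} proved local well-posedness, global existence if $m\ge p$, and blow-up for sufficiently negative energy if $m<p$. The blow-up criterion was extended to all negative energies by Levine and Serrin \cite{LS}, and to some positive energies by Vitillaro \cite{V}. See \cite{LPS} for the whole space, and \cite{STV,BL} for the local theory when $(N-2)p>N$. Recently, Kaabi \cite{K} estimated the lifespan in terms of the amplitude of the data.

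These works decide whether and when a solution blows up. They leave open how fast it does so. A guess comes from the ODE
$$U''+|U'|^{m-1}U'=|U|^{p-1}U.$$
Balancing the source with the inertia gives $(T-t)^{-2/(p-1)}$. Balancing it with the damping gives $(T-t)^{-m/(p-m)}$. The consistent balance is the one with the larger exponent, so the expected rate is $(T-t)^{-\beta}$ with
\begin{equation}\label{beta}
\beta=\begin{cases}\dfrac2{p-1}&\text{if }m\le m_c,\\[3mm] \dfrac m{p-m}&\text{if }m\ge m_c,\end{cases}
\qquad m_c=\frac{2p}{p+1}.
\end{equation}

Without damping, the ODE rate was established by Merle and Zaag \cite{MZ1,MZ2,MZ3} for $p\le p_c=1+\frac4{N-1}$ (with $p_c=\infty$ if $N=1$), using the Lyapunov functional of Antonini and Merle \cite{AM}. See \cite{KSV,HZ24} for bounds when $p>p_c$, and \cite{GK,GMS} for the heat equation. The closest results to ours are those of Hamza and Zaag \cite{HZ12a,HZ12b}. They obtained the rate for $p\le p_c$ in the presence of a term $g(\pt u)$ with $|g(v)|\le M(1+|v|)$, which corresponds to $m\le 1$. In \cite{HZ20,HZ21}, they showed that scale invariance is not needed, by treating the source $|u|^{p-1}u\log^a(2+u^2)$; see \cite{H26,HZ26} for recent extensions.

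To our knowledge, the rate for \eqref{eq} was not known for any $m>1$, even in one space dimension. We determine it here in the whole range \eqref{range}.

\subsection{Strategy of the proof}

We borrow the plan of \cite{HZ21}. The solution is normalized by the ODE rate, although the resulting equation is not autonomous. The energy is then corrected by a virial term, whose derivative is coercive and absorbs the errors. A blow-up criterion turns this into bounds on space-time averages, and the averages are removed last. A virial correction is also at the heart of \cite{GT}.

Set
$$\gamma=\frac{(p-1)\beta}2\ge1,\qquad \sigma=(p+1)\beta-N\gamma .$$
We have $\sigma>0$ because $p$ is Sobolev subcritical. For $x_0\in\R^N$ and $T_0>0$, define
\begin{equation}\label{sim}
y=\frac{x-x_0}{(T_0-t)^\gamma},\quad s=-\log(T_0-t),\quad w=(T_0-t)^\beta u,\quad z=(T_0-t)^{\beta+1}\pt u .
\end{equation}
Then $z=\partial_sw+\beta w+\gamma y\cdot\nabla w$, and in the rescaled domain
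\begin{equation}\label{eqw}
\mu\big(\partial_sz+(\beta+1)z+\gamma y\cdot\nabla z\big)+\nu|z|^{m-1}z=\Delta w+|w|^{p-1}w,
\end{equation}
where
$$\mu(s)=e^{-2(\gamma-1)s},\qquad \nu(s)=e^{-(\beta(p-m)-m)s}.$$
If $m<m_c$, then $\mu=1$ and $\nu\to0$. If $m>m_c$, then $\nu=1$ and $\mu\to0$. In all cases,
\begin{equation}\label{max}
\max(\mu,\nu)=1\qquad\text{for }s\ge0.
\end{equation}

Two obstacles prevent a direct use of the functionals of \cite{AM,HZ21}. First, they come from the multiplier $\partial_sw$, which contains $y\cdot\nabla w$. Against the damping, this produces $\nu|z|^m|\nabla w|$. When $m>1$, the energy and the dissipation do not control this term, however small $\nu$ is. Second, when $m>m_c$, the natural length $(T_0-t)^\gamma$ is much smaller than the radius of the light cone. The limit of \eqref{eqw} is then a doubly nonlinear parabolic equation.

We therefore use only the multipliers $z$ and $w$, with a very wide weight. The width makes the flux small. The inequality $\sigma>0$ and the virial term make the remaining main terms coercive. The functional obtained in this way decreases whenever the solution is large, and this is all that we need.

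The interpolation argument which removes the time averages in \cite{HZ21} requires $p<p_c$. We replace it by a rescaling argument, in the spirit of the doubling method of Pol\'a\v cik, Quittner and Souplet \cite{PQS}. The averaged bounds hold at every scale, and this forces the rescaled limit to vanish.

\subsection{Statement of the results}

Let $\eta=\frac m{m+1}+\frac1{p+1}$, so that $\frac12<\eta<1$. Fix $k$ such that
\begin{equation}\label{k}
k(1-\eta)\ge2,\qquad k(m-1)\ge m+1.
\end{equation}
In particular $k>4$. With $A=A(N,p,m)$ given by \eqref{A} below, we introduce the weights
$$\zeta(y)=\Big(1-\frac{|y|^2}{A^2}\Big)_+,\qquad \rho=\zeta^k,\qquad \chi=\sigma\rho-\gamma y\cdot\nabla\rho,$$
and the functionals
\begin{align*}
L(s)&=\int\Big(\frac\mu2z^2+\frac12|\nabla w|^2-\frac{|w|^{p+1}}{p+1}\Big)\rho\,dy-\frac{2\mu}{p+3}\int wz\,\chi\,dy,\\
H(s)&=\int\big(\mu z^2+|\nabla w|^2+|w|^{p+1}\big)\zeta^{k-1}dy,\\
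D(s)&=H(s)+\nu\int|z|^{m+1}\rho\,dy.
\end{align*}
Our first result says that $L$ is a Lyapunov functional outside a bounded set.

\begin{thm}\label{t1}
Assume \eqref{range}. There are positive constants $\alpha,c,C_0$, depending only on $N,p,m$, with the following property. Let $u$ be a solution on $[0,T)$, and let $x_0\in\R^N$, $0\le t_0<T$, $t_0<T_0\le t_0+1$ and $s_0=-\log(T_0-t_0)$.

i) For $s\ge s_0$, as long as $w$ is defined, $L$ is locally absolutely continuous and
\begin{gather}
L'(s)\le-\alpha D(s)+C_0\quad\text{a.e.},\label{lyap}\\
L(s)\le C_0\big(1+e^{-c(s-s_0)}H(s_0)\big).\label{upL}
\end{gather}

ii) If $T_0\le T$, then $L(s)\ge-C_0$ for all $s\ge s_0$.
\end{thm}

We now come to the main result. We write $B=B(0,1)$, and we denote by $w_{x_0},z_{x_0}$ the functions \eqref{sim} with $T_0=T$.

\begin{thm}[Blow-up rate for equation \eqref{eq}]\label{t2}
Assume \eqref{range}. There are $\varepsilon_0,K>0$, depending only on $N,p,m,\Omega$, such that the following holds for every solution $u$ which blows up at a time $T$.

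i) For all $s$ large enough,
\begin{gather}
\sup_{x_0\in\R^N}\|w_{x_0}(s)\|_{L^1(B)}\ge\varepsilon_0,\label{low}\\
\sup_{x_0\in\R^N}\Big(\|w_{x_0}(s)\|_{H^1(B)}^2+\mu(s)\|z_{x_0}(s)\|^2_{L^2(B)}+\int_s^{s+1}\|z_{x_0}(s')\|^2_{L^2(B)}ds'\Big)\le K.\label{up}
\end{gather}

ii) For all $t$ close enough to $T$, with $\tau=T-t$ and $B_{x_0}=B(x_0,\tau^\gamma)$,
$$\varepsilon_0\le\tau^{\beta}\sup_{x_0}\frac{\|u(t)\|_{L^2(B_{x_0})}}{\tau^{N\gamma/2}}\le K,\qquad
\tau^{\beta+\gamma}\sup_{x_0}\frac{\|\pt u(t)\|_{L^2(B_{x_0})}+\|\nabla u(t)\|_{L^2(B_{x_0})}}{\tau^{N\gamma/2}}\le K.$$
\end{thm}

When the damping dominates, the upper bound is local to a single light cone. It therefore applies at every point of a blow-up surface, characteristic or not.

\begin{thm}[The bound in a light cone]\label{t3}
Assume \eqref{range} and $m>m_c$. Let $u$ solve the equation in the cone $\{0\le t<T,\ |x-x_0|<T-t\}$, and have the regularity \eqref{class} locally in this cone. Then the expression in parentheses in \eqref{up} is at most $K(N,p,m)$ for all $s$ large enough.
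\end{thm}

\begin{cor}\label{c4}
Let $u$ be as in Theorem \ref{t2}, and let $t$ be close to $T$.

i) If $N=1$, then $\varepsilon_0\le(T-t)^\beta\|u(t)\|_{L^\infty}\le K$.

ii) We have $\mathcal E(t)\le\mathcal E(0)-\varepsilon_0(T-t)^{-\sigma_1}$, where $\sigma_1=(m+1)\beta+m-N\gamma$. If $N\neq2$, or $p\le p_c$, or $m\ge m_c$, then $\sigma_1>0$, and so $\mathcal E(t)\to-\infty$.
\end{cor}

\begin{nb}
Part ii) is a converse to the criteria of \cite{GT,LS}. In these cases, a solution cannot blow up unless its energy becomes negative.
\end{nb}

\begin{nb}
We do not identify the blow-up profile, and the lower bound concerns the supremum over $x_0$. For $m>m_c$, the ODE bound $(T-t)^{-\beta-1}$ on the velocity is obtained on time averages, through the last term of \eqref{up}. The rate for $u$ itself holds at every time close to $T$.
\end{nb}

Section \ref{s2} contains the proof of Theorem \ref{t1}. The other results are proved in Section \ref{s3}. The appendix gives the local energy identities and a Liouville lemma.

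The letters $C$ and $c$ stand for positive constants which depend only on $N,p,m$. The constants $K$ and $\varepsilon_0$ may also depend on $\Omega$. All of them may change from one occurrence to the next.

\section{A Lyapunov functional for equation \eqref{eqw}}\label{s2}

Throughout this section $s\ge s_0\ge0$, so that \eqref{max} holds. We fix
\begin{equation}\label{A}
\theta=\frac2{p+3},\quad c_p=\frac{p-1}{(p+1)(p+3)},\quad \alpha=\frac{c_p\min(\sigma,1)}3,\quad A=\max\Big(\frac{2k}\alpha,2^{\gamma+1}\Big).
\end{equation}
Since $\chi=\big(\sigma\zeta+2k\gamma(1-\zeta)\big)\zeta^{k-1}$, we have
\begin{equation}\label{weights}
\min(\sigma,1)\zeta^{k-1}\le\chi\le C\zeta^{k-1},\qquad|\nabla\rho|\le\frac{2k}A\zeta^{k-1}\le\alpha\zeta^{k-1},\qquad|\nabla\chi|\le C\zeta^{k-2}.
\end{equation}
For $\xi\in\{\rho,\chi\}$, set
\begin{gather*}
E_\xi=\int\Big(\frac\mu2z^2+\frac12|\nabla w|^2-\frac{|w|^{p+1}}{p+1}\Big)\xi\,dy,\qquad I_\xi=\mu\int wz\,\xi\,dy,\\
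V_\xi=\int\big(\mu z^2-|\nabla w|^2+|w|^{p+1}\big)\xi\,dy.
\end{gather*}
Then $L=E_\rho-\theta I_\chi$. As $\frac12-\theta\ge c_p=\theta-\frac1{p+1}$,
\begin{equation}\label{pos}
E_\xi+\theta V_\xi\ge c_p\int\big(\mu z^2+|\nabla w|^2+|w|^{p+1}\big)\xi\,dy.
\end{equation}
Young's inequality, together with $\mu\le1$ and $\chi^2\le C\rho$, gives
\begin{gather}
|L|\le C(1+H),\label{LH}\\
L\ge\frac14\int\big(\mu z^2+|\nabla w|^2\big)\rho\,dy-C\Big(1+\int_{|y|<A}|w|^{p+1}dy\Big).\label{coer}
\end{gather}
The following lemma collects the estimates which do not depend on the regime.

\begin{lem}\label{l21}
For almost every $s$, and for $\xi\in\{\rho,\chi\}$,
\begin{gather}
\int z^2\zeta^{k-1}dy\le D+C,\label{z2}\\
E_\rho'=-E_\chi-\nu\int|z|^{m+1}\rho\,dy-\int z\nabla w\cdot\nabla\rho\,dy,\label{dE}\\
|I_\xi|+|I_\xi'-V_\xi|\le C(1+D)^\eta.\label{dI}
\end{gather}
\end{lem}

\begin{proof}
If $\mu=1$, then \eqref{z2} is clear. Otherwise $\nu=1$. By \eqref{k} we have $(k-1)(m+1)\ge2k$, hence
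$$z^2\zeta^{k-1}\le1+(z^2\zeta^{k-1})^{\frac{m+1}2}\le1+|z|^{m+1}\rho.$$
Integrating over $\{|y|<A\}$ gives \eqref{z2}.

Next, apply \eqref{id1} with $\varphi=(T_0-t)^\sigma\rho(y)$. Since $\frac d{ds}=(T_0-t)\frac d{dt}$ and $(T_0-t)\pt\varphi=-(T_0-t)^\sigma\chi(y)$, we obtain \eqref{dE}.

Finally, \eqref{id2} with $\varphi=(T_0-t)^{\sigma-1}\xi(y)$ gives
$$I_\xi'-V_\xi=\mu\int wz\big((1-\sigma)\xi+\gamma y\cdot\nabla\xi\big)dy-\nu\int|z|^{m-1}zw\,\xi\,dy-\int w\nabla w\cdot\nabla\xi\,dy.$$
By \eqref{weights}, the left-hand side of \eqref{dI} is thus at most
$$C\int|w|\big(\mu|z|+|\nabla w|+\nu|z|^m\big)\zeta^{k-2}dy.$$
By \eqref{k},
$$\zeta^{k-2}\le\rho^{\frac1{p+1}}\rho^{\frac m{m+1}}\le\rho^{\frac1{p+1}}\rho^{\frac12}.$$
Since $\mu,\nu\le1$ and $\eta<1$, H\"older's inequality on $\{|y|<A\}$ bounds the last integral by $CD^{\frac1{p+1}}\big(D^{\frac12}+D^{\frac m{m+1}}\big)$. This proves \eqref{dI}.
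\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We first prove the differential inequality, then the lower bound.

\medskip
\noindent{\bf Step 1: The differential inequality.}
By Lemma \ref{l21},
$$L'\le-(E_\chi+\theta V_\chi)-\nu\int|z|^{m+1}\rho\,dy+\int|z||\nabla w||\nabla\rho|\,dy+C(1+D)^\eta.$$
By \eqref{pos} and \eqref{weights}, the first two terms add up to at most $-3\alpha D$. By \eqref{weights} and \eqref{z2}, the third is at most $\alpha D+C$. So is the fourth, because $\eta<1$. This proves \eqref{lyap}.

With \eqref{LH}, we get $L'\le-cL+C$ and $L(s_0)\le C(1+H(s_0))$. Integration yields \eqref{upL}.

\medskip
\noindent{\bf Step 2: The blow-up criterion.}
Let $T_0\le T$, so that $w$ is defined for all $s\ge s_0$. Put $G=-L$. By \eqref{lyap} and \eqref{LH}, there is $C_1=C_1(N,p,m)\ge1$ such that
$$G'\ge\frac\alpha2(1+D)+c(G-C_1).$$
Suppose that $G(s_1)\ge C_1$ for some $s_1\ge s_0$. Then $G\ge C_1$ on $[s_1,\infty)$, $G$ increases there, and
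\begin{equation}\label{intD}
\int_s^{s+h}(1+D)\,ds'\le CG(s+h)\qquad(s\ge s_1,\ h>0).
\end{equation}
On the other hand, $-E_\rho\le\theta V_\rho$ by \eqref{pos}. Hence \eqref{dI} gives
$$G\le\theta I_\rho'+C(1+D)^\eta.$$
For $h\le1$, choose $0\le\psi\in C^1_c(s,s+h)$ with $\int\psi=1$ and $\psi+|\psi'|\le Ch^{-2}$. We integrate by parts, then use \eqref{dI}, H\"older's inequality and \eqref{intD}:
$$G(s)\le\int\psi G\,ds'\le Ch^{-2}\int_s^{s+h}(1+D)^\eta ds'\le Ch^{-2}G(s+h)^\eta .$$
Let $s_{j+1}=s_j+2^{-j}$ for $j\ge1$. Then
$$\log G(s_j)\le\log(C4^j)+\eta\log G(s_{j+1}).$$
Since $G(s_j)\le G(s_1+1)<\infty$, iteration gives
$$\log G(s_1)\le\sum_{j\ge1}\eta^{j-1}\log(C4^j).$$
The sum is finite and depends only on $N,p,m$. This proves ii), after increasing $C_0$.
\end{proof}

\section{Proof of Theorem \ref{t2} and Theorem \ref{t3}}\label{s3}

This section has three parts:
\begin{itemize}
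\item In Subsection \ref{s31}, we translate Theorem \ref{t1} into bounds valid at all small scales.
\item In Subsection \ref{s32}, we remove the time averages and obtain the upper bounds.
\item In Subsection \ref{s33}, we prove the lower bound and Corollary \ref{c4}.
\end{itemize}

\subsection{Bounds at all small scales}\label{s31}

Let $u$ be a solution on $[0,T)$ with $T<\infty$. We write
$$q=(\pt u)^2+|\nabla u|^2+|u|^{p+1},\qquad P(x,t,\tau)=\tau^\sigma\int_{B(x,A\tau^\gamma)}|u(t)|^{p+1}.$$
Both $P$ and $\sup_xP$ are continuous, since $u\in C([0,T);L^{p+1})$. Moreover,
\begin{equation}\label{mono}
P(x,t,\lambda\tau)\le\lambda^\sigma P(x,t,\tau)\qquad(0<\lambda\le1).
\end{equation}

Let $L(x,t,\tau)$ be the value at time $t$ of the functional $L$ built with $x_0=x$ and $T_0=t+\tau$. We call the triple $(x,t,\tau)$ \emph{good} if $0<\tau\le1$ and $L(x,t,\tau)\le2C_0$.

\begin{lem}\label{l31}
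i) There is $\tau_1\in(0,T)$ such that $(x,t,\tau)$ is good whenever $x\in\R^N$, $T-\tau_1\le t<T$ and $0<\tau\le\tau_1$.

ii) If $(x,t,\tau)$ is good and $t+\tau\le T$, then
\begin{equation}\label{avg}
\int_t^{t+\tau/2}\!\!\int_{B(x,\tau^\gamma)}\Big(\frac q\tau+|\pt u|^{m+1}\Big)\le C\tau^{-\sigma}.
\end{equation}

iii) If $(x,t,\tau)$ is good and $P(x,t,\tau)\le1$, then
\begin{equation}\label{fixed}
|L(x,t,\tau)|\le C,\qquad\int_{B(x,\tau^\gamma)}q(t)\le C\tau^{-\sigma}.
\end{equation}
\end{lem}

\begin{proof}
i) Let $t_0=\max(0,T-\frac12)$, $t\ge\frac{T+t_0}2$ and $\tau\le\frac12$. In \eqref{upL} with $T_0=t+\tau$ and $s=-\log\tau$, we have
$$H(s_0)\le\int q(t_0),\qquad e^{-(s-s_0)}\le\frac{2\tau}{T-t_0}.$$
It suffices to take $\tau_1$ small.

ii) By both parts of Theorem \ref{t1}, $\int_s^{s+\log2}D\le C$ for $s=-\log\tau$. On this interval, the ball $B(x,\tau^\gamma)$ lies in $\{|y|\le2^\gamma\}$, where $\zeta\ge\frac34$. This gives \eqref{avg}.

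iii) We have $P(x,t,\tau)=\int_{|y|<A}|w|^{p+1}dy$, so the claim follows from \eqref{coer}.
\end{proof}

\subsection{The upper bound}\label{s32}

\begin{prop}\label{p32}
Let $x_0\in\R^N$, $0<\tau\le\min(1,T/2)$ and $\bar t=T-\tau$. Suppose that $(x,t,\tau')$ is good whenever
\begin{equation}\label{triples}
|x-x_0|\le2\tau^\gamma,\qquad|t-\bar t|\le\frac\tau4,\qquad0<\tau'\le\frac\tau2.
\end{equation}
Then $\displaystyle\int_{B(x_0,\tau^\gamma)}q(\bar t)\le K\tau^{-\sigma}$.
\end{prop}

\begin{proof}
For $(x,t)$ as in \eqref{triples}, let
$$r(x,t)=\max\{\tau'\in(0,\tau/2]:\ P(x,t,\tau')\le1\}.$$
By \eqref{mono}, $r$ is positive and continuous. Given $x_1\in B(x_0,\tau^\gamma)$, set
$$d(x,t)=\frac\tau4-|x-x_1|^{1/\gamma}-|t-\bar t|,\qquad M=\max_{\{d\ge0\}}\frac dr.$$
It is enough to prove that $M\le K$. Indeed, we then have $r(x_1,\bar t)\ge\tau/(4K)$ for every $x_1\in B(x_0,\tau^\gamma)$. The proposition follows from \eqref{fixed} at the scale $\tau/(4K)$ and a finite covering.

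Suppose, on the contrary, that $M_n\to\infty$ along a sequence of solutions and of points.

\medskip
\noindent{\bf Step 1: Rescaling.}
Let $(x_n,t_n)$ realize the maximum, and let $r_n=r(x_n,t_n)$. We have $d(x_n,t_n)=M_nr_n\le\tau/4$. Hence $r_n\to0$, and $P(x_n,t_n,r_n)=1$ for large $n$. The function
$$v_n(x,t)=r_n^\beta\,u_n(x_n+r_n^\gamma x,\ t_n+r_nt)$$
solves
\begin{equation}\label{eqv}
\mu_n\pt^2v_n-\Delta v_n+\nu_n|\pt v_n|^{m-1}\pt v_n=|v_n|^{p-1}v_n
\end{equation}
in $\Omega_n=r_n^{-\gamma}(\Omega-x_n)$, where $(\mu_n,\nu_n)=(\mu,\nu)(-\log r_n)$. It satisfies
\begin{equation}\label{nontriv}
\int_{|x|<A}|v_n(x,0)|^{p+1}dx=1.
\end{equation}

Since $\gamma\ge1$, the expression $|x-x'|^{1/\gamma}+|t-t'|$ is a distance. Within distance $M_nr_n/2$ of $(x_n,t_n)$, we thus have $d\ge M_nr_n/2$, and so $r\ge r_n/2$. By \eqref{fixed} at the scale $r_n/2$,
\begin{equation}\label{b1}
\int_{B(x,2^{-\gamma})}\big(\mu_n(\pt v_n)^2+|\nabla v_n|^2+|v_n|^{p+1}\big)(t)\le C\quad\text{if }|x|^{1/\gamma}+|t|\le\frac{M_n}2.
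\end{equation}
Let $Q_R=B(0,R)\times(-R,R)$ with $1\le R\le M_n/2$. The triple $(x_n,t_n-Rr_n,4Rr_n)$ satisfies \eqref{triples}, so \eqref{avg} yields
\begin{equation}\label{b2}
\frac1R\iint_{Q_R}\big(\mu_n(\pt v_n)^2+|\nabla v_n|^2+|v_n|^{p+1}\big)+\nu_n\iint_{Q_R}|\pt v_n|^{m+1}\le CR^{-\sigma}.
\end{equation}

By \eqref{b1}, $v_n$ is bounded in $L^\infty_{loc}(\R;H^1_{loc})$. By \eqref{max} and \eqref{b2}, $\pt v_n$ is bounded in $L^2_{loc}(\R^{N+1})$. The embedding of $H^1$ in $L^{p+1}$ is compact on balls. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C_{loc}(\R;L^{p+1}_{loc}(\R^N))$ to a function $v$, and $v\not\equiv0$ by \eqref{nontriv}.

\medskip
\noindent{\bf Step 2: The limit vanishes.}
We pass to the limit in \eqref{b2} by weak lower semicontinuity. There are three cases.

\emph{First case: $m\ge m_c$.} Here $\nu_n=1$, so $\iint_{Q_R}|\pt v|^{m+1}\le CR^{-\sigma}$ for all $R\ge1$. Thus $v$ is independent of time. The first term of \eqref{b2} then gives $\int_{B(0,R)}|v|^{p+1}dx\le CR^{-\sigma}$, and $v\equiv0$.

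\emph{Second case: $m<m_c$ and $p<p_c$.} Here $\sigma=\frac{2(p+1)}{p-1}-N>1$. Since $\iint_{Q_R}|v|^{p+1}\le CR^{1-\sigma}$, we get $v\equiv0$.

\emph{Third case: $m<m_c$ and $p\ge p_c$.} The inequality $m<m_c$ means that $\frac{3p+1}2<p\frac{m+1}m$. If $N\ge3$, then \eqref{range} gives
$$\frac{2N+4}{N-1}\le\frac{3p+1}2<\frac{2N}{N-2}.$$
Hence either $N=2$, or $N=3$ and $3\le p<\frac{11}3$.

We have $\mu_n=1$ and $\nu_n\to0$. By \eqref{b2}, the damping term of \eqref{eqv} is $O(\nu_n^{1/(m+1)})$ in $L^{(m+1)/m}(Q_R)$. The set $\Omega_n$ meets $B(0,A)$ by \eqref{nontriv}. Along a subsequence, it therefore converges locally to a set $\Omega_\infty$ which is $\R^N$ or a half-space. The limit $v$ vanishes outside $\Omega_\infty\times\R$, and inside it solves
\begin{equation}\label{nlw}
\pt^2v-\Delta v=|v|^{p-1}v.
\end{equation}
In the case of a half-space, $v$ has zero trace on the boundary, and we replace it by its odd reflection. We obtain a solution of \eqref{nlw} on $\R^N\times\R$. By \eqref{b1} and \eqref{b2}, it satisfies the hypotheses of Lemma \ref{liou}. Hence $v\equiv0$.

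Each case contradicts $v\not\equiv0$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{t2}]
By Lemma \ref{l31} i), Proposition \ref{p32} applies for all $x_0$ once $\tau\le\tau_1/2$. It gives
\begin{equation}\label{upq}
\sup_{x_0}\int_{B(x_0,(T-t)^\gamma)}q(t)\le K(T-t)^{-\sigma}.
\end{equation}
This bounds the first two terms of \eqref{up}. Theorem \ref{t1} with $T_0=T$ gives $\int_s^{s+1}D\le C$ for $s\ge-\log\tau_1$, and \eqref{z2} then bounds the third term. The upper bounds in ii) follow by \eqref{sim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Now $\gamma>1$. We can therefore fix $t_0\ge\max(0,T-1)$ such that
$$\Gamma=\{t_0\le t<T,\ |x-x_0|\le(A+2\cdot4^\gamma)(T-t)^\gamma\}$$
lies in the cone. Take $\tau$ small and a triple $(x,t,\tau')$ satisfying \eqref{triples}. Then $T_0=t+\tau'\le T-\tau/4$. So the weights centered at $(x,T_0)$ are supported in $\Gamma$ at all times in $[t_0,T_0)$.

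The proofs of Theorem \ref{t1}, of Lemma \ref{l31} ii) and iii), and of Proposition \ref{p32} involve $u$ only on these supports. They thus remain valid, and only the first case of Step 2 occurs. In \eqref{upL}, $H(s_0)$ is bounded by the integral of $q(t_0)$ over the base of $\Gamma$, and $e^{-(s-s_0)}=O(\tau)$. Hence all the triples \eqref{triples} are good for small $\tau$, and we conclude as above.
\end{proof}

\subsection{The lower bound}\label{s33}

Let $u$ blow up at time $T$. We denote by $\langle h\rangle_{x,\tau}$ the mean value of $|h|$ on $B(x,\tau^\gamma)$. We will use H\"older's inequality in the form
\begin{equation}\label{hol}
\tau^\beta\langle u(t)\rangle_{x,\tau}\le C\Big(\tau^\sigma\int_{B(x,\tau^\gamma)}|u(t)|^{p+1}\Big)^{\frac1{p+1}}.
\end{equation}
Since $p$ is Sobolev subcritical, we also have, for some $a\in(0,1)$,
\begin{equation}\label{GN}
\|w\|_{L^{p+1}(B)}\le C\|w\|_{L^1(B)}^a\|w\|_{H^1(B)}^{1-a}.
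\end{equation}
For $T-\tau_1\le t<T$, let
$$\bar r(t)=\max\{\tau\in(0,\tau_1]:\ \sup_xP(x,t,\tau)\le1\}.$$
By \eqref{mono}, this function is positive and continuous.

\begin{prop}\label{p33}
We have $\bar r(t)\le C(T-t)$ for all $t\in[T-\tau_1,T)$.
\end{prop}

\begin{proof}
We show that $\bar r$ takes arbitrarily small values, and then that it cannot decrease too fast.

\medskip
\noindent{\bf Step 1: The infimum of $\bar r$ is zero.}
Suppose that $\bar r\ge r_0>0$. Then $\sup_xP(x,t,\tau)\le(\tau/r_0)^\sigma$ for $\tau\le r_0$. Apply the Sobolev inequality on balls of radius $\tau^\gamma$ which cover $\R^N$ with bounded overlap. Summing, we get
$$\int|u(t)|^{p+1}\le C\Big(\frac\tau{r_0}\Big)^{\sigma\frac{p-1}{p+1}}\int\big(|\nabla u(t)|^2+\tau^{-2\gamma}u(t)^2\big).$$
Fix $\tau$ small. Since $\mathcal E(t)\le\mathcal E(0)$, there is $C_u$ independent of $t$ such that
$$\|\pt u(t)\|_{L^2}^2+\|\nabla u(t)\|_{L^2}^2\le C_u\big(1+\|u(t)\|_{L^2}^2\big).$$
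Gronwall's lemma bounds $\|u(t)\|_{L^2}$, and hence the $H^1\times L^2$ norm, up to time $T$. This is a contradiction.

\medskip
\noindent{\bf Step 2: The time needed to reduce $\bar r$.}
Consider a time $t'$ with $\tau=\bar r(t')<\tau_1$. Then $\sup_xP(x,t',\tau)=1$. By a covering, $\tau^\sigma\int_{B(x,\tau^\gamma)}|u(t')|^{p+1}\ge c$ for some $x$. By \eqref{fixed} and \eqref{GN}, this point satisfies
\begin{equation}\label{conc}
\tau^\beta\langle u(t')\rangle_{x,\tau}\ge\varepsilon_1,\qquad\varepsilon_1=\varepsilon_1(N,p,m)>0.
\end{equation}

Now fix $t$, and set $\tau=\lambda\bar r(t)$. By \eqref{mono} and \eqref{hol}, we can choose $\lambda=\lambda(N,p,m)\in(0,1)$ so that $\tau^\beta\langle u(t)\rangle_{x,\tau}\le\varepsilon_1/2$ for all $x$. By Step 1, there is $t'\in(t,T)$ with $\bar r(t')=\tau$. For the point $x$ of \eqref{conc},
\begin{equation}\label{move}
\frac{\varepsilon_1}2\le\tau^\beta\int_t^{t'}\langle\pt u(t'')\rangle_{x,\tau}\,dt''.
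\end{equation}

We claim that $t'-t\ge c\tau$, and we may assume that $t'-t\le\tau/2$. Use the variables \eqref{sim} with $x_0=x$ and $T_0=t+\tau$. Part i) of Theorem \ref{t1} applies even if $T_0>T$. Let $s$ and $s'$ correspond to $t$ and $t'$, so that $s'-s\le2(t'-t)/\tau\le1$. Lemma \ref{l31} iii) applies to $(x,t,\tau)$ and to $(x,t',T_0-t')$. Thus $|L(s)|+|L(s')|\le C$, and \eqref{lyap} gives $\int_s^{s'}D\le C$. By \eqref{move}, the Cauchy--Schwarz inequality and \eqref{z2},
$$\frac{\varepsilon_1}2\le C\int_s^{s'}\!\!\int_{|y|\le2^\gamma}|z|\le C\Big(\frac{t'-t}\tau\Big)^{1/2}.$$
This proves the claim. Hence $T-t\ge c\lambda\bar r(t)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{t2}]
Let $\tau=T-t$ be small. By Proposition \ref{p33}, $\bar r(t)\le C\tau<\tau_1$, so $\sup_xP(x,t,C\tau)\ge1$. A covering gives $x_0$ such that $\|w_{x_0}(s)\|_{L^{p+1}(B)}\ge c$, where $s=-\log\tau$. Then \eqref{low} follows from \eqref{GN} and \eqref{up}. The lower bound in ii) follows from \eqref{low} by the Cauchy--Schwarz inequality.
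\end{proof}

\begin{proof}[Proof of Corollary \ref{c4}]
Part i) follows from \eqref{low}, \eqref{up} and the embedding $H^1(B)\subset L^\infty(B)$.

For ii), let $\tau=T-t$. By \eqref{low}, there is $x$ with $\tau^\beta\langle u(t)\rangle_{x,\tau}\ge\varepsilon_0$. Let $t'=T-\Lambda\tau$ with $\Lambda>1$. By \eqref{hol}, and by \eqref{upq} at time $t'$,
$$\tau^\beta\langle u(t')\rangle_{x,\tau}\le K\Lambda^{-\sigma/(p+1)}.$$
Fix $\Lambda$ so that the right-hand side is at most $\varepsilon_0/2$. Then $\int_{t'}^t\langle\pt u\rangle_{x,\tau}\ge\frac{\varepsilon_0}2\tau^{-\beta}$, and H\"older's inequality gives
$$\mathcal E(0)-\mathcal E(t)\ge\int_{t'}^t\!\int_{B(x,\tau^\gamma)}|\pt u|^{m+1}\ge c\,\tau^{N\gamma}(\Lambda\tau)^{-m}\big(\varepsilon_0\tau^{-\beta}\big)^{m+1}.$$
This is the stated bound.

It remains to check the sign of $\sigma_1$. If $m\ge m_c$, then $\sigma_1=\sigma>0$. If $m<m_c$, then $\sigma_1=(m+1)\frac{p+1}{p-1}-N-1$, which is positive for $p\le p_c$. If $m<m_c$, $p>p_c$ and $N\ne2$, then $N=3$ and $3<p<\frac{11}3$, as seen in the proof of Proposition \ref{p32}. In this case \eqref{range} reads $m+1\ge\frac6{6-p}$, so that
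$$\sigma_1\ge\frac{2(2p-5)(p-3)}{(6-p)(p-1)}>0.$$
The proof is complete.
\end{proof}

\appendix
\section{Two auxiliary lemmas}

\begin{lem}\label{ident}
Assume \eqref{range}. Let $u$ be a solution, and let $e$ be the integrand of $\mathcal E$. Let $J\subset[0,T)$ be a compact interval, and let $\varphi\in C^1(\R^N\times J)$ be bounded with bounded derivatives. Then the integrals on the left below are absolutely continuous on $J$, and
\begin{align}
\frac d{dt}\int\varphi e&=\int\big(e\,\pt\varphi-\varphi|\pt u|^{m+1}-\pt u\,\nabla u\cdot\nabla\varphi\big),\label{id1}\\
\frac d{dt}\int\varphi u\,\pt u&=\int\varphi\big((\pt u)^2-|\nabla u|^2+|u|^{p+1}-u|\pt u|^{m-1}\pt u\big)\nonumber\\
&\quad+\int\big(u\,\pt u\,\pt\varphi-u\nabla u\cdot\nabla\varphi\big).\label{id2}
\end{align}
The same holds in the setting of Theorem \ref{t3}, if the support of $\varphi$ is a compact subset of the cone.
\end{lem}

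\begin{proof}
By \eqref{range}, \eqref{class} and the Sobolev embedding, $|u|^p$ and $|\pt u|^m$ belong to $L^{(m+1)/m}(\Omega\times J)$, while $u$ and $\pt u$ belong to $L^{m+1}(\Omega\times J)$. Mollify the equation in time, and let $u^\delta$ be the mollified solution. Then $\varphi\,\pt u^\delta$ and $\varphi u^\delta$ take values in $H^1_0$, so they are admissible multipliers. By the integrability just stated, each term of the resulting identities converges as $\delta\to0$. Finally, $|u|^{p-1}u\,\pt u$ is integrable, so it equals $\pt|u|^{p+1}/(p+1)$. The argument is local to a neighborhood of the support of $\varphi$.
\end{proof}

The next lemma uses the classical conservation law associated with translations in a null direction.

\begin{lem}\label{liou}
Let $N=2$ and $p>1$, or $N=3$ and $3\le p\le4$. Let $v$ solve \eqref{nlw} in distributions on $\R^N\times\R$. Assume that $(v,\pt v)(t)$ is bounded in $H^1\times L^2(B(x,1))$, uniformly in $(x,t)$, and that
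\begin{equation}\label{oR}
\iint_{Q_R}\big((\pt v)^2+|\nabla v|^2+|v|^{p+1}\big)=o(R)\qquad\text{as }R\to\infty.
\end{equation}
Then $v\equiv0$.
\end{lem}

\begin{proof}
In this proof, constants may depend on $v$.

\medskip
\noindent{\bf Step 1: $|v|^p$ is locally in $L^1_tL^2_x$.}
This follows from the Sobolev embedding if $N=2$ or $p=3$. For $N=3$ and $3<p\le4$, we use the standard uniqueness argument in cones, as in \cite[Section 2]{KSV}. It relies on two consequences of the Strichartz estimates in $\R^{3+1}$ (see \cite{So}):
\begin{itemize}
\item[(a)] The solution of $\pt^2h-\Delta h=F$ with zero data satisfies $\|h\|_{L^4_{t,x}}\le C\|F\|_{L^{4/3}_{t,x}}$.
\item[(b)] For $3<p<5$ and data in $H^1\times L^2$, equation \eqref{nlw} has a local solution in $C_tH^1\cap C^1_tL^2\cap L^p_tL^{2p}_x$. The time of existence and these norms are controlled by the norm of the data.
\end{itemize}
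By the equation, $(v,\pt v)$ is weakly continuous in time with values in $H^1_{loc}\times L^2_{loc}$. Fix $(x_0,t_0)$. Let $\tilde v$ be given by (b), with data at time $t_0$ obtained by cutting off those of $v$ outside $B(x_0,1)$. Let
$$\mathcal C=\{t_0\le t\le t_0+\delta,\ |x-x_0|<1-(t-t_0)\}.$$
By finite speed of propagation for the linear equation, (a) and H\"older's inequality,
$$\|v-\tilde v\|_{L^4(\mathcal C)}\le C\big\||v|^{p-1}+|\tilde v|^{p-1}\big\|_{L^2(\mathcal C)}\|v-\tilde v\|_{L^4(\mathcal C)}\le C\delta^{1/2}\|v-\tilde v\|_{L^4(\mathcal C)}.$$
We used $2(p-1)\le6$, and all the norms are finite. So $v=\tilde v$ in $\mathcal C$, for some $\delta>0$ independent of $(x_0,t_0)$. This proves the claim.

\medskip
\noindent{\bf Step 2: Conclusion.}
Let $|\omega|=1$, $X=\pt+\omega\cdot\nabla$, and
$$\ell=\frac12(\pt v)^2-\frac12|\nabla v|^2+\frac{|v|^{p+1}}{p+1}.$$
By Step 1 and mollification, we may multiply \eqref{nlw} by $Xv$. This gives
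$$\pt(\pt v\,Xv)-\operatorname{div}(\nabla v\,Xv)-X\ell=0.$$
Hence, for every $\varphi\in C_c^1(\R^{N+1})$,
$$\iint\Big(Xv\,\big(\pt v\,\pt\varphi-\nabla v\cdot\nabla\varphi\big)-\ell\,X\varphi\Big)=0.$$
Take $\varphi=\psi(x/R,t/R)\arctan(t-x\cdot\omega)$, where $0\le\psi\in C_c^1(Q_1)$ and $\psi=1$ on $Q_{1/2}$. The arctangent is bounded and $X(t-x\cdot\omega)=0$. Therefore
$$\iint_{Q_{R/2}}\frac{(Xv)^2}{1+(t-x\cdot\omega)^2}\le\frac CR\iint_{Q_R}\big((\pt v)^2+|\nabla v|^2+|v|^{p+1}\big).$$
Letting $R\to\infty$, we get $Xv=0$ for every $\omega$. So $v$ is constant, and \eqref{oR} forces $v\equiv0$.
\end{proof}

\end{document}
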